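# Resampled quantiles without remainder terms: sharp dimension-free coverage bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arlot, Blanchard and Roquain built confidence regions for a high-dimensional mean from a resampled quantile plus a remainder term. We prove that with half-sample weights the quantile alone has two-sided coverage error $O(\log n/n)$. This holds for $4\mid n$, in every dimension, for every measurable loss and every symmetric distribution, with no moment assumption. We find the exact worst-case constant and show that the divisibility condition cannot be dropped. For Gaussian data with arbitrary covariance in dimension $K$, the uncorrected Rademacher quantile of the maximum norm has coverage error $O(\log(nK)/n)$. The resulting range $\log K=o(n)$ is optimal.

## 1. Setting and previous results

Let $Y_1,\dots,Y_n$ be random vectors in $\mathbb R^K$, and put $X_i=Y_i-\mu$. We assume

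**(Sym)** the law of $(x_1X_1,\dots,x_nX_n)$ is the same for every $x\in\{\pm1\}^n$.

This holds for independent observations symmetric about $\mu$, and hence under the hypotheses of both main theorems (2.1 and 3.2) of [1].

Fix a Borel function $\phi:\mathbb R^K\to\mathbb R$ and put $T=\phi(\bar Y-\mu)$. A threshold $t$ defines the confidence region $\{m:\phi(\bar Y-m)\le t\}$. We say that $t$ has **error at most $\Delta$ at level $\alpha$** if
$$P(T>t)\le\alpha+\Delta\qquad\text{and}\qquad P(T\ge t)\ge\alpha-\Delta .$$
Without ties, this says that the coverage is within $\Delta$ of $1-\alpha$.

For a resampled statistic $V$ taking finitely many values, let $Q_\alpha[V]=\inf\{t:P^*(V>t)\le\alpha\}$, where $P^*$ is conditional on the data. Then
$$Q_\alpha[V]<t\iff P^*(V\ge t)\le\alpha,\qquad Q_\alpha[V]>t\iff P^*(V>t)>\alpha. \tag{1}$$
With independent uniform signs $\varepsilon_i$, the *raw quantile* is
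$$q^{\rm raw}_\alpha=Q_\alpha[\phi(D_\varepsilon)],\qquad D_\varepsilon=\frac1n\sum_i\varepsilon_i(Y_i-\bar Y).$$
Throughout, $C$ denotes absolute constants and $\bar\Phi=1-\Phi$ is the standard normal tail.

**The original theorem.** For nonnegative sublinear $\phi$ and any $f\ge0$, Theorem 3.2 of [1] gives
$$P\big(T>q^{\rm raw}_{\alpha(1-\delta)}+\gamma f(Y)\big)\le\alpha+P\Big(\max_\pm\phi(\pm(\bar Y-\mu))>f(Y)\Big),$$
with $\gamma=\sqrt{2\log(2/(\alpha\delta))/n}$. The authors asked whether the remainder is almost unnecessary, and whether symmetry alone suffices. They also raised the question of optimality of the thresholds.

**The best later results known to us.**

- Chernozhukov, Chetverikov, Kato and Koike [2, Theorem 2.3] treat the maximum statistic for symmetric sub-exponential coordinates with variances bounded below. They bound the error of $q^{\rm raw}_\alpha$ by $O(\sqrt{\log^3(nK)/n})$.
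- Zinovev [3] shows that under (Sym) the raw region can miss $\mu$ with probability $2\alpha$. For seminorms he proves $P(T>c^*_\alpha)\le\alpha$, where $c^*_\alpha=Q_\alpha[\phi(D_\varepsilon)/(1-|\bar\varepsilon|)]$ and $0/0=\infty$. This settles validity under symmetry alone. In fixed dimension $c^*_\alpha$ exceeds the raw quantile by a relative amount of order $n^{-1/2}$. In growing dimension, he proves that its coverage tends to $1-\alpha$ for sub-exponential coordinates and $\log K=o(n^{1/3})$.
- Koike [4] obtains error $n^{-1}\operatorname{polylog}(nK)$ for other bootstraps of the maximum, assuming Stein kernels and a nondegenerate covariance.
- Balanced resampling schemes do not form a group and can be anticonservative [5]. For balanced permutations, Barber and Ramdas [6] bound the inflation of the level by essentially a factor $2$. A subgroup whose nonidentity elements are balanced gives exact inference [7, 8]. Its order must divide $n$, which restricts the available levels, and the result depends on the ordering of the sample.

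## 2. New results

For even $n$, let $I$ be a uniform subset of $\{1,\dots,n\}$ of size $n/2$, and let $\bar Y_I$ be the mean over $I$. The **half-sample quantile** is
$$h_\alpha=Q_\alpha[\phi(\bar Y-\bar Y_I)].$$
It is the uncorrected quantile for the "random hold-out" weights of [1].

Let $\Omega=\{x\in\{\pm1\}^n:\prod_ix_i=1\}$, with the uniform measure. Define
$$q^\circ_a=Q_a\Big[\phi\Big(\frac1n\sum_i x_iX_i\Big)\Big],\qquad x\text{ uniform on }\Omega.$$
This is the exact randomization threshold of an oracle who knows $\mu$.

**Theorem 1.** Assume (Sym) and $4\mid n$. Let $K$ and the Borel function $\phi$ be arbitrary.

**(a)** If $a,\delta\in(0,1)$ and $20\log(3/a)\log(3/\delta)/n\le\eta<1$, then
$$P\big(h_{a(1-\eta)}<q_a^\circ\big)\le\delta,\qquad P\big(h_{a(1+\eta)}>q_a^\circ\big)\le\delta .$$

**(b)** For every $\alpha\in(0,1)$, the threshold $h_\alpha$ has error at most $C\log n/n$ at level $\alpha$.

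**(c)** Suppose that
$$\eta:=\frac{20\log(6/\alpha)\log(3n/\alpha)}{n}\le\frac14,$$
and put $\alpha'=\alpha(1-\eta)(1-1/n)$. Then both $h_\alpha$ and $h_{\alpha'}$ have error at most $3\eta\alpha$ at level $\alpha$. Moreover $P(T>h_{\alpha'})\le\alpha$.

**(d)** For distinct $a,\alpha\in(0,1)$, put $\omega=a(1-a)/((n-1)^2(a-\alpha)^2)$. Then $P(T>h_\alpha)\le a+\omega$ if $a>\alpha$, and $P(T\ge h_\alpha)\ge a-\omega$ if $a<\alpha$.

Thus $h_{\alpha'}$ has guaranteed level $\alpha$ and is also nearly exact, whatever the dimension and the tails. The *relative* error tends to zero whenever $\log(1/\alpha)=o(\sqrt n)$.

The constants in (c) require $n$ in the thousands, but (d) is useful earlier. For $n=1000$ and $\alpha=0.05$ it gives $P(T>h_\alpha)\le0.058$ and $P(T\ge h_\alpha)\ge0.043$. Section 7 extends the upper bounds to all $n\ge4$ for convex $\phi$, which includes every $\phi$ allowed in [1].

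**Theorem 2 (exact worst case).** Fix $\alpha\in(0,1)$. Put $z=\bar\Phi^{-1}(\alpha/2)$ and $c_\alpha=\sqrt{2/\pi}\,z e^{-z^2/2}$. As $n\to\infty$ through multiples of $4$,
$$\sup P(T>h_\alpha)=\alpha+(c_\alpha+o(1))\frac{\log n}{n},$$
where the supremum is over all $K$, all Borel $\phi$ and all laws satisfying (Sym). If $n\equiv2\pmod4$, the supremum is at least $1/2$.

Both statements remain true when the supremum is restricted to $\phi=\|\cdot\|_\infty$ and bounded symmetric i.i.d. data.

For example, $c_{0.05}\approx0.229$.

Next we return to Rademacher weights and to Gaussian data, the main model of [1]. Put $q_\alpha^{\rm nor}=Q_\alpha[\phi(D_\varepsilon/\sqrt{1-\bar\varepsilon^2})]$, with $0/0=0$.

**Theorem 3.** Let $Y_1,\dots,Y_n$ be i.i.d. $N(\mu,\Sigma)$, with $n\ge2$ and $\Sigma$ arbitrary. Let $\alpha\in(0,1)$.

**(a)** For every Borel $\phi$, the threshold $q^{\rm nor}_\alpha$ has error at most $C\log n/n$.

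**(b)** If $\phi$ is also nonnegative and positively homogeneous, then
$$P(T>q_\alpha^{\rm raw})\le\alpha+\frac{2\Lambda+C\log n}{n},\qquad P(T\ge q_\alpha^{\rm raw})\ge\alpha-\frac{C\log n}{n},$$
with $\Lambda=\sqrt{K/\pi}$. For $\phi(y)=\|y\|_\infty$ or $\phi(y)=\max_k(y_k)_+$, one may take $\Lambda=2\log(2K+1)$.

For Gaussian data, this improves the rate $\sqrt{\log^3(nK)/n}$ to $\log(nK)/n$, with no condition on the variances. Both ranges of $K$ are optimal.

**Proposition 4.** Let the data be i.i.d. $N(\mu,\mathrm{Id}_K)$, with $K=K_n$ and $\alpha$ fixed.

**(a)** For the maximum norm, $P(T>q^{\rm raw}_\alpha)\to\alpha$ if and only if $\log K=o(n)$. For the Euclidean norm, this holds if and only if $K=o(n^2)$.

**(b)** For the maximum norm, $P(T>c^*_\alpha)\to0$ if $\log K/\sqrt n\to\infty$.

So neither $q^{\rm raw}_\alpha$ nor $c^*_\alpha$ satisfies a bound like Theorem 1(b).

## 3. Averaging over balanced signs

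Let $4\mid n$, and let $W$ be uniform among sign vectors with $\sum_iW_i=0$. Then $W\in\Omega$. Define
$$Rg(x)=E_W\,g(xW),$$
where products of vectors are coordinatewise.

The character $\chi_S(x)=\prod_{i\in S}x_i$ is an eigenfunction of $R$, with eigenvalue $\lambda_{|S|}=E\chi_S(W)$. Fixing $W$ and summing over $S$ gives $\sum_k\binom nk\lambda_kt^k=(1-t^2)^{n/2}$. Hence $\lambda_k=0$ for odd $k$, $\lambda_{n-k}=\lambda_k$, and
$$\lambda_{2j}=(-1)^j\prod_{i=1}^j\frac{2i-1}{n-2i+1}.$$
For $1\le j\le n/4$, the sequence $|\lambda_{2j}|$ decreases. Concavity of $\log(u/(n-u))$ on $(0,n/2]$ gives, in the same range,
$$|\lambda_{2j}|\le\Big(\frac{j}{n-j}\Big)^j\le\Big(\frac{4j}{3n}\Big)^j. \tag{2}$$

On $\Omega$ we have $\chi_S=\chi_{S^c}$, and choosing one character from each such pair gives an orthonormal basis. Therefore
$$\operatorname{Var}(Rg)\le\operatorname{Var}(g)/(n-1)^2. \tag{3}$$
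Write $\hat g(S)=E_\Omega[g\chi_S]$ and $\Pi g=\sum_{|S|=2}\hat g(S)\chi_S$. For $n\ge8$ and $|g|\le1$, we also get
$$Rg=Eg-\frac{\Pi g}{n-1}+r_g,\qquad \|r_g\|_2\le\frac{3}{(n-1)(n-3)}. \tag{4}$$

The next lemma is an explicit two-scale form of the sampling estimate of Klartag and Regev [9], who treat the sphere and the cube. The use of hypercontractivity in its proof is their idea.

**Lemma 5.** Let $g_1,g_2\ge0$ have mean $1$ on $\Omega$, with $g_i\le1/a_i$ and $a_i\in(0,1]$. Put $L_i=\log(3/a_i)$. If $20L_1L_2\le n$, then
$$|E_\Omega[g_2Rg_1]-1|<20L_1L_2/n .$$

*Proof.* Since $R$ is self-adjoint, we may assume $1\le L_1\le L_2$. Extend $g_i$ to the cube by $\tilde g_i=2g_i1_\Omega$. This function has mean $1$, is at most $e^{L_i}$, and has Fourier coefficients $\hat g_i(S)$.

Put $N_{i,j}^2=\sum_{|S|=2j}\hat g_i(S)^2$. Expanding in the basis of $\Omega$ and using Cauchy–Schwarz,
$$|E_\Omega[g_2Rg_1]-1|\le\sum_{j=1}^{n/4}|\lambda_{2j}|N_{1,j}N_{2,j}. \tag{5}$$

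The Bonami–Beckner inequality [10] states that $\sum_S\rho^{|S|}\hat g_i(S)^2\le\|\tilde g_i\|_{1+\rho}^2$ for $0<\rho\le1$. Since $E\tilde g_i^{1+\rho}\le e^{\rho L_i}$, it follows that $N_{i,j}\le\rho^{-j}e^{\rho L_i}$.

Let $J=\lceil L_2\rceil\le2L_2\le n/4$, and let $\theta=4e^2L_1L_2/(3n)$. Then $\theta<10L_1L_2/n\le1/2$.

For $j<J$, take $\rho=1/L_1$ for $g_1$ and $\rho=j/L_2$ for $g_2$. This gives
$$N_{1,j}\le(eL_1)^j,\qquad N_{2,j}\le(eL_2/j)^j.$$
By (2), the $j$th term of (5) is at most $\theta^j$.

By Cauchy–Schwarz and Parseval, the terms with $j\ge J$ sum to at most
$$|\lambda_{2J}|\,\|\tilde g_1\|_2\|\tilde g_2\|_2\le\Big(\frac{4J}{3n}\Big)^Je^{(L_1+L_2)/2}\le\Big(\frac{4eJ}{3n}\Big)^J\le\theta^J.$$
The total is at most $2\theta$. ∎

## 4. Proof of Theorem 1

With $W=1-2\cdot1_I$, we have $\bar Y-\bar Y_I=n^{-1}\sum_iW_iX_i$. So balanced signs eliminate $\mu$ exactly.

By (Sym), we may replace $(X_i)$ by $(x_iX_i)$, where $x$ is uniform on $\Omega$ and independent of $X$. Condition on $X$, and put $f(x)=\phi(n^{-1}\sum_i x_iX_i)$. For the new sample,
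$$T=f(x),\qquad h_\alpha=Q_\alpha[f(xW)].$$
Since $\Omega$ is a group, $q_a^\circ$ is the upper $a$-quantile of $f$ and does not depend on $x$. In particular $P(f>q^\circ_a)\le a\le P(f\ge q_a^\circ)$. We can therefore choose $g_a$ with
$$1\{f>q_a^\circ\}\le g_a\le1\{f\ge q_a^\circ\},\qquad Eg_a=a.$$
By (1),
$$\{h_\alpha<q_a^\circ\}\subseteq\{Rg_a\le\alpha\},\qquad\{h_\alpha>q_a^\circ\}\subseteq\{Rg_a>\alpha\}. \tag{6}$$
Consequently
$$P(T>h_\alpha)\le a+P(Rg_a\le\alpha),\qquad P(T\ge h_\alpha)\ge a-P(Rg_a>\alpha). \tag{7}$$
All the bounds below are uniform in $f$, so they also hold unconditionally.

**(d)** Combine (7), (3), the bound $\operatorname{Var}g_a\le a(1-a)$, and Chebyshev's inequality.

**(a)** Let $D$ be either $\{Rg_a\le a(1-\eta)\}$ or $\{Rg_a>a(1+\eta)\}$. If $P(D)>\delta$, then the functions $g_a/a$ and $1_D/P(D)$ contradict Lemma 5. So $P(D)\le\delta$, and (6) gives the claim.

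**(c)** The stated $\eta$ is admissible in (a) for $\delta=\alpha/n$ and every $a\in[\alpha/2,1)$.

- Taking $a=\alpha/(1-\eta)$ gives $P(T>h_\alpha)\le\alpha/(1-\eta)+\alpha/n\le\alpha(1+3\eta)$. If $a\ge1$, this bound is trivial.
- Taking $a=\alpha(1-1/n)$ gives $P(T>h_{\alpha'})\le\alpha$.
- Taking $a=\alpha'/(1+\eta)\ge\alpha/2$ gives $P(T\ge h_{\alpha'})\ge\alpha(1-2\eta-2/n)\ge\alpha(1-3\eta)$.

Since $h_\alpha\le h_{\alpha'}$, the last bound also holds for $h_\alpha$.

**(b)** We may assume that $n$ is large. For $\alpha\ge1/n$, part (c) applies and $\eta\alpha\le C\log n/n$. For $\alpha<1/n$, the lower bound is trivial, and the upper bound follows from $h_\alpha\ge h_{1/n}$. ∎

**Remark 6.** The proof uses nothing about $f$. The theorem therefore holds for any measurable statistic of $X$, compared with its quantile under balanced sign flips. It also holds, with $m$ in place of $n$, when only $m$ fixed observations are flipped and $4\mid m$.

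## 5. Proof of Theorem 2

Write $c=c_\alpha$. For a standard normal $\xi$, we have $c=E[(\xi^2-1)1\{|\xi|>z\}]<1$. Fix $\epsilon\in(0,1)$. Implied constants in this section may depend on $\alpha$ and $\epsilon$.

We use the Hanson–Wright inequality [11]. For $x$ uniform on the cube and any matrix $B$,
$$P\big(|x^\top Bx-\operatorname{tr}B|>C(\|B\|_F\sqrt t+\|B\|_{\rm op}t)\big)\le2e^{-t}. \tag{8}$$
Probabilities on $\Omega$ are at most twice those on the cube.

### Upper bound

We first show the following. Uniformly over $g:\Omega\to[0,1]$ with $|Eg-\alpha|\le\epsilon/(2+2z^2)$,
$$P\big(\Pi g>(c+C\epsilon)\log n\big)=O(1/n). \tag{9}$$

We have $\Pi g=\frac12x^\top Mx$, where $M=E[g\,(xx^\top-\mathrm{Id})]$ has zero diagonal and $\|M\|_F^2\le2\operatorname{Var}g\le1$. Let $\tau>0$ be small, depending only on $\alpha$ and $\epsilon$. Let $J$ be the set of rows of $M$ with Euclidean norm above $\tau$, so that $|J|\le\tau^{-2}$. Let $M'$ be $M$ with the rows and columns in $J$ set to zero. By Hoeffding's inequality, outside probability $O(1/n)$,
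$$|x^\top(M-M')x|\le2\sum_{i\in J}|(Mx)_i|+|J|=O(\sqrt{\log n}).$$

*Every eigenvalue of $M'$ is at most $c+\epsilon$.* Suppose $M'v=\lambda v$, with $|v|=1$ and $\lambda>c$. Then $v$ vanishes on $J$ and $\|v\|_\infty\le\tau/c$. With $V=\langle v,x\rangle$,
$$\lambda=E[g(V^2-1)]\le E(V^2-z^2)_++(z^2-1)Eg.$$
The variable $V$ has second moment $1$, and it can be coupled within $2\tau/c$ of the same sum with independent signs. By Lindeberg's theorem, for small $\tau$ the quantity $E(V^2-z^2)_+=1-E\min(V^2,z^2)$ is within $\epsilon/2$ of
$$E(\xi^2-z^2)_+=c-\alpha(z^2-1).$$
Hence $\lambda\le c+\epsilon$.

Write $M'=M_1+M_2$, where $M_1$ is the spectral part with eigenvalues of modulus above $\epsilon$. Then
$$\operatorname{rank}M_1\le\epsilon^{-2},\qquad\|M_2\|_{\rm op}\le\epsilon,\qquad|\operatorname{tr}M_2|=|\operatorname{tr}M_1|\le1/\epsilon.$$
By (8), $x^\top M_2x\le C\epsilon\log n+O(\sqrt{\log n})$ outside probability $O(1/n)$.

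Let $P_1$ be the orthogonal projection onto the range of $M_1$. Then $x^\top M_1x\le(c+\epsilon)|P_1x|^2$. For $x$ uniform on the cube, an independent standard Gaussian vector $G$, and $t=1/(1+\epsilon)$,
$$Ee^{t|P_1x|^2/2}=Ee^{\sqrt t\langle P_1G,x\rangle}\le Ee^{t|P_1G|^2/2}\le(1-t)^{-1/(2\epsilon^2)}.$$
So $|P_1x|^2/2\le(1+\epsilon)\log n$ outside probability $O(1/n)$. Adding the three estimates proves (9).

Now take $a=\alpha+(c+C\epsilon+\epsilon)\log n/(n-1)$, with $C$ from (9). By (4), (9) and Chebyshev's inequality, $P(Rg_a\le\alpha)=O(1/n)$. The upper bound follows from (7), since $\epsilon$ is arbitrary.

### Lower bound on the cube

Put $V=n^{-1/2}\sum_ix_i$. List $\Omega$ in decreasing order of $|V|$, keeping $x$ and $-x$ together. Let $D$ be an initial segment and $A$ the following segment, both unions of such pairs, with
$$P(D)=\frac{c\log n}{n}+O(2^{-n}),\qquad P(A)=\alpha-\frac{\epsilon\log n}{n}+O(2^{-n}).$$
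Set $f=1_A+\frac121_D$.

For fixed $b\in(0,1)$, Stirling's formula gives $P(V^2\ge2b\log n)=n^{-b+o(1)}$. Therefore $V^2\ge(2-o(1))\log n$ on $D$.

Let $A_0=\{|V|>z\}$. Permutation invariance gives $\Pi1_{A_0}=\gamma_n(V^2-1)$. By the central limit theorem,
$$\gamma_n=\frac{E[1_{A_0}(V^2-1)]}{2(1-1/n)}\longrightarrow\frac c2.$$
For $B\in\{A,A\cup D\}$, we have $P(B\triangle A_0)\to0$. So $\Pi(1_B-1_{A_0})$ is a quadratic form with trace zero and Frobenius norm $o(1)$. By (4) and (8), uniformly outside a set of measure $O(1/n)$,
$$R1_B=P(B)-\frac{\gamma_n(V^2-1)}{n-1}+o\Big(\frac{\log n}n\Big).$$
For large $n$, and outside that set, it follows that $R1_A\le\alpha$ on $A$ and $R1_{A\cup D}\le\alpha$ on $D$. By (1),
$$P\big(f(x)>Q_\alpha[f(xW)]\big)\ge\alpha+(c-\epsilon)\frac{\log n}n-O(1/n). \tag{10}$$
Extend $f$ to $x\notin\Omega$ by $f(x)=f(-x_1,x_2,\dots,x_n)$. Then $f$ is even, and (10) holds for $x$ uniform on the whole cube.

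If $n\equiv2\pmod4$, take instead the even function $f=1_\Omega$. Every balanced $W$ now has product $-1$. Hence $f(x)>Q_\alpha[f(xW)]$ for every $x\in\Omega$, which is half of the cube.

### Realization by i.i.d. data and the maximum norm

Let $f:\{\pm1\}^n\to[0,1]$ be even, and let $N$ be large. Let $\mathcal U$ be the set of $u\in\{0,\pm1\}^N$ with exactly $n$ nonzero entries. Let $x(u)$ list those entries from left to right. Define a linear map $\Gamma:\mathbb R^N\to\mathbb R^{\mathcal U}$ by
$$(\Gamma y)_u=\big(1+f(x(u))/n\big)\langle u,y\rangle .$$
If $y\in\mathcal U$ and $u\ne\pm y$, then $|(\Gamma y)_u|\le(1+1/n)(n-1)<n$. Thus $\|\Gamma y\|_\infty=n+f(x(y))$ for $y\in\mathcal U$.

Let $Y_i=\Gamma\zeta_i$, where the $\zeta_i$ are i.i.d. uniform on $\{\pm e_1,\dots,\pm e_N\}$. With probability at least $1-n^2/N$, their supports are distinct. On that event $y=\sum_i\zeta_i$ lies in $\mathcal U$, and $x(y)$ is uniform on the cube. A uniform balanced flip of the sample multiplies $x(y)$ by a uniform balanced vector.

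So, for the maximum norm, $P(T>h_\alpha)$ is within $n^2/N$ of $P(f(x)>Q_\alpha[f(xW)])$. Let $N\to\infty$. ∎

## 6. Gaussian data

### Proof of Theorem 3

We may assume that $n$ is large. The plan is to compare the resampling distribution with that of an exact rotation test.

Write $X_i=\Gamma G_i$, where the $G_i$ are independent standard Gaussian vectors in $\mathbb R^{K+1}$ and the last column of $\Gamma$ is zero. The extra coordinate only breaks ties. For a unit vector $w\in\mathbb R^n$, put $Z_w=\sum_iw_iG_i$. Let $\psi(y)=\phi(\Gamma y/\sqrt n)$ and $w_0=(1,\dots,1)/\sqrt n$. Then $T=\psi(Z_{w_0})$.

Put
$$s=|\bar\varepsilon|,\qquad\sigma=\sqrt{1-s^2},\qquad v=(\varepsilon-\bar\varepsilon)/(\sigma\sqrt n),$$
with $v=0$ and $Z_v=0$ if $s=1$. The normalized statistic is $\psi(Z_v)$. For homogeneous $\phi$, the raw statistic is $\sigma\psi(Z_v)$.

With $Z$ standard Gaussian, define
$$U(y)=P(\psi(Z)>\psi(y))+\Phi(y_{K+1})\,P(\psi(Z)=\psi(y)).$$
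Then $U(Z)$ is uniform on $[0,1]$, and
$$\psi(y')>\psi(y)\implies U(y')\le U(y). \tag{11}$$
Let $U_0=U(Z_{w_0})$. With $\theta$ uniform on the unit sphere of $\mathbb R^n$, define the random distribution functions
$$H(u)=P_\theta(U(Z_\theta)<u),\qquad H_s(u)=P_\varepsilon(U(Z_v)<u\mid s).$$
Let $\mathcal D$ be the dyadic grid in $[0,1]$ with mesh in $(1/(2n),1/n]$.

**Step 1: $H(U_0)$ is uniform.** If $\theta\ne\pm\theta'$, the pair $(Z_\theta,Z_{\theta'})$ has a density, so $U(Z_\theta)\ne U(Z_{\theta'})$ almost surely. By Fubini's theorem, $H$ is almost surely continuous. An independent uniform rotation of the sample indices preserves the law of the sample and leaves $H$ unchanged. It turns $Z_{w_0}$ into $Z_\theta$. The claim follows.

**Step 2.** *With probability at least $1-C/n$,*
$$H(u')-H(u)\le2(u'-u)+C\log n/n\quad\text{for all }u\le u'. \tag{12}$$

For any orthonormal basis $(w_j)$, the variables $U(Z_{w_j})$ are i.i.d. uniform. The function $H$ is the average of their empirical distribution functions over a uniformly random basis. Jensen's inequality gives, for $0\le u\le u'\le1$,
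$$Ee^{n(H(u')-H(u))}\le\big(1+(e-1)(u'-u)\big)^n\le e^{2n(u'-u)}.$$
So the increment exceeds $2(u'-u)+3\log n/n$ with probability at most $n^{-3}$. A union bound over $\mathcal D^2$ and monotonicity give (12).

**Step 3.** *With probability at least $1-C/n$,*
$$E_s\Big[1\{s\le\tfrac12\}\sup_u|H_s(u)-H(u)|\Big]\le C\log n/n. \tag{13}$$

Fix $s<1$, and let $v,v'$ be independent copies of $v$ given $s$. Put $p=(1-s)/2$. Up to a uniform sign, $v=(1_I-p)/\sqrt{np(1-p)}$ for a uniform set $I$ of size $np$. Hence
$$\rho:=\langle v,v'\rangle=\pm\frac{N-EN}{\sqrt{(n-1)\nu}},\qquad \nu=\operatorname{Var}N=\frac{n^2p^2(1-p)^2}{n-1},$$
where $N=|I\cap I'|$ is hypergeometric. In particular, $\rho$ is symmetric and $E\rho^2=1/(n-1)$.

Now let $s\le1/2$, so that $\nu\ge n/30$. A hypergeometric variable is distributed as a sum of independent Bernoulli variables [12]. Its fourth central moment is therefore at most $3\nu^2+\nu$, and its sixth is at most $C(\nu^3+\nu)$.

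Put $m_k=E\rho^k-E\theta_1^k$. Recall that $E\theta_1^2=1/n$ and $E\theta_1^4=3/(n(n+2))$. Using $m_k\le E\rho^6$ for $k\ge6$, we obtain
$$m_0=m_1=0,\qquad m_2=\frac1{n(n-1)},\qquad m_k\le\frac C{n^3}\quad(k\ge3). \tag{14}$$

For $0\le u\le u'\le1$, expand $1\{u\le U(y)<u'\}=\sum_kb_k(y)$ into Hermite components. Then $\sum_k\|b_k\|_2^2=u'-u$. Mehler's formula gives
$$E[b_k(Z_w)b_l(Z_{w'})]=1\{k=l\}\langle w,w'\rangle^k\|b_k\|_2^2. \tag{15}$$
Both $\langle v,\theta\rangle$ and $\langle\theta,\theta'\rangle$ have the law of $\theta_1$. So the degree-$k$ component of the increment of $H_s-H$ over $[u,u')$ has squared norm $m_k\|b_k\|_2^2$.

Write $H_s-H=A_s+B_s$, where $A_s$ is the degree-two component. Then $B_s(0)=0$, and (14) gives
$$\|A_s(u)\|_2\le\frac1{n-1},\qquad E(B_s(u')-B_s(u))^2\le\frac{C(u'-u)}{n^3}.$$

A Gaussian polynomial $A$ of degree two satisfies $\|A\|_q\le(q-1)\|A\|_2$ for $q\ge2$ [10]. Take $q=3\log n$ and apply a union bound over the $O(n^2)$ pairs $(s,u)$ with $u\in\mathcal D$. Outside probability $C/n$, all the $|A_s(u)|$ are at most $C\log n/n$.

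At each dyadic scale, the largest absolute increment of $B_s$ has $L^2$ norm at most $Cn^{-3/2}$, because its square is bounded by the sum of the squared increments. Each $[0,u)$ with $u\in\mathcal D$ is a disjoint union of at most one dyadic interval per scale. Therefore
$$\Big\|\max_{\mathcal D}|B_s|\Big\|_2\le Cn^{-3/2}\log n.$$
By the inequalities of Minkowski and Chebyshev, $E_s[1\{s\le\frac12\}\max_{\mathcal D}|B_s|]\le\log n/n$ outside probability $C/n$.

This proves (13) with the supremum restricted to $\mathcal D$. Monotonicity and (12) extend it to all $u$.

**Step 4: coverage.** We have $P(s>1/2)\le2e^{-n/8}$. On the event where (12) and (13) hold, (11) gives
$$P_\varepsilon(\psi(Z_v)\ge T)\ge H(U_0)-\frac{C\log n}n,\qquad P_\varepsilon(\psi(Z_v)>T)\le H(U_0)+\frac{C\log n}n.$$
With (1) and Step 1, this proves (a). The lower bound in (b) follows because $q_\alpha^{\rm raw}\le q_\alpha^{\rm nor}$.

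Suppose now that
$$P(t\le T<\lambda t)\le\Lambda\log\lambda\qquad(t>0,\ \lambda\ge1). \tag{16}$$
If $s\le1/2$ and $\sigma\psi(Z_v)<T$, then $T>0$. By (16),
$$U(Z_v)\ge U_0-\Lambda\log(1/\sigma)\ge U_0-\Lambda s^2.$$
Since $Es^2=1/n$, on the same event we obtain
$$P_\varepsilon(\sigma\psi(Z_v)\ge T)\ge E_s\big[1\{s\le\tfrac12\}H_s(U_0-\Lambda s^2)\big]\ge H(U_0)-\frac{2\Lambda+C\log n}{n}.$$
This gives the upper bound in (b).

**Step 5: verification of (16).** For homogeneous $\phi\ge0$, the variable $T$ is distributed as a $\chi_K$ variable times an independent nonnegative factor. By Stirling's inequality, the density of $\log\chi_K$ is at most
$$\frac{2(K/2)^{K/2}e^{-K/2}}{\Gamma(K/2)}\le\sqrt{K/\pi}.$$

For maxima we use Nazarov's facet argument [13]. Vijaykumar [14] obtained a bound of the same order in this way. Write $\psi(y)=\max_{k\le M}\langle a_k,y\rangle_+$ with $M\le2K$. After discarding redundant terms, the $a_k$ are nonzero and the directions $u_k=a_k/|a_k|$ are distinct.

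Fix $t>0$ and put $d_k=t/|a_k|$. Let $F_k$ be the part of the polyhedron $\{\psi\le t\}$ in the hyperplane $\langle a_k,y\rangle=t$. Let $\pi_k$ be the standard Gaussian measure of $F_k-d_ku_k$ in $u_k^\perp$. The density of $\log T$ at $\log t$ is $\sum_k\pi_kd_k\Phi'(d_k)$.

The sets $F_k+(0,\infty)u_k$ are disjoint, because each point has a unique nearest point in the polyhedron. Their Gaussian measures are $p_k=\pi_k\bar\Phi(d_k)\le\frac12e^{-d_k^2/2}$, and $\sum_k p_k\le1$. Mills' inequality $d\,\Phi'(d)\le(1+d^2)\bar\Phi(d)$ bounds the density by
$$\sum_k(1+d_k^2)p_k\le2\sum_kp_k\log(1/p_k)\le2\log(M+1).\qquad∎$$

### Proof of Proposition 4

Here $T$ is atomless and independent of $q_\alpha^{\rm raw}$. So sufficiency in (a) follows from Theorem 3.

For necessity, pass to a subsequence on which $\log K\ge\kappa n$, respectively $K\ge\kappa n^2$, for some $\kappa>0$. For $\beta\in(0,1)$, define $t_n$ by $P(T>t_n)=\beta$. We claim that
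$$\limsup P\big(T>t_n\sqrt{1+1/n}\big)\le b(\beta)<\beta$$
for a continuous function $b$.

- For the maximum norm, $P(T\le t)=(1-2\bar\Phi(t\sqrt n))^K$ and $nt_n^2\sim2\log K$. Since $\bar\Phi(u)e^{u^2/2}$ decreases, we may take $b(\beta)=1-(1-\beta)^{e^{-\kappa}}$.
- For the Euclidean norm, the central limit theorem for $\chi^2_K$ gives $b(\beta)=\bar\Phi(\bar\Phi^{-1}(\beta)+\sqrt{\kappa/2})$.

Let $p_n=P_\varepsilon(\sigma\psi(Z_v)>t_n)$. For large $n$ we have $P(s^2\ge1/n)\ge1/4$, and on that event $\sigma^{-2}\ge1+1/n$. Hence
$$\limsup Ep_n\le\beta-\tfrac14(\beta-b(\beta)).$$
Choose $\beta>\alpha$ so that the right side is below $\alpha$.

Given $s<1$, we have $E\rho^k\le1/(n-1)$ for all $k\ge1$. By (15) and Jensen's inequality, $\operatorname{Var}p_n\le1/(n-1)$. Thus $q^{\rm raw}_\alpha\le t_n$ with probability tending to one, and $\liminf P(T>q_\alpha^{\rm raw})\ge\beta>\alpha$.

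For (b), the statistic defining $c^*_\alpha$ is $\sigma\psi(Z_v)/(1-s)\ge(1+s)\psi(Z_v)$. By the Gumbel limit for Gaussian maxima, $(\log K)\log(\psi(Z_v)/t_n)$ is tight. On the other hand, $s\log K\to\infty$ in probability. So the statistic exceeds $t_n$ with probability tending to one, and hence so does $c^*_\alpha$. Therefore $\limsup P(T>c_\alpha^*)\le\beta$ for every $\beta>0$. ∎

## 7. Extensions under symmetry alone

**Every sample size.** Let $n\ge4$, $m=4\lfloor n/4\rfloor$ and $r=n-m\le3$. Define $h_\alpha=Q_\alpha[\phi(\bar Y-\bar Y_I)]$, where $I$ is now a uniform half of $\{1,\dots,m\}$ and $\bar Y$ is still the full mean.

*For convex $\phi$, the upper bounds in Theorem 1(b)–(d) hold with $m$ in place of $n$. For seminorms, the lower bounds hold for the threshold multiplied by $(n-r)/(n+r)$.*

Indeed, for $W=1-2\cdot1_I$,
$$\frac1n\sum_iW_iX_i=\frac mn(\bar Y-\bar Y_I)+\frac rn\bar X .$$
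Let $h'$ be the quantile of $\phi$ applied to the left side. Remark 6 applies to $h'$. Convexity gives $h'\le(mh_\alpha+rT)/n$, so $T>h_\alpha$ implies $T>h'$. For seminorms, $h'\ge(mh_\alpha-rT)/n$, so $T\ge h'$ implies $T\ge mh_\alpha/(n+r)$.

**Monte Carlo.** Let $4\mid n$ and draw $B$ independent half-samples. *The $k$th largest resampled value has error at most $C\log n/n$ at level $k/(B+1)$.*

Given the data, this value has the law of $h_V$ for an independent $V\sim\mathrm{Beta}(k,B+1-k)$. Average Theorem 1(b) over $V$.

**Studentization.** Let $4\mid n$, and suppose that $\hat\sigma_k^2=n^{-1}\sum_i(Y_{ik}-\bar Y_k)^2>0$ almost surely. Put
$$\tilde T=\max_k\frac{|\bar Y_k-\mu_k|}{\hat\sigma_k},\qquad q=Q_\alpha\Big[\max_k\frac{|\bar Y_k-\bar Y_{I,k}|}{\hat\sigma_k}\Big]\le1.$$

*The upper bounds in Theorem 1(b)–(d) hold for $P(\tilde T>q/\sqrt{1-q^2})$, and the lower bounds hold for $P(\tilde T\ge q)$.*

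As in [3], normalize instead by the sign-invariant quantities $(n^{-1}\sum_iX_{ik}^2)^{1/2}=(\hat\sigma_k^2+\bar X_k^2)^{1/2}$. The statistic becomes $T'=\tilde T/(1+\tilde T^2)^{1/2}$. Its balanced quantile $h'$ lies between $q/(1+\tilde T^2)^{1/2}$ and $q$. Hence $\tilde T>q/\sqrt{1-q^2}$ implies $T'>h'$, and $T'\ge h'$ implies $\tilde T\ge q$. Apply Remark 6.
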